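# Weird attractors are typically quasiperiodic: A structure theorem for dissipative piecewise-linear maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Discontinuous planar maps whose linear branches share a fixed point arise in chartist-fundamentalist models and display so-called weird quasiperiodic attractors. The name has so far rested on simulations and on the absence of cycles. We prove that it is typically accurate when the branches contract area. For arbitrary such matrices, almost every common scale factor, and almost every small smooth perturbation of the switching curves, every trajectory that stays in a given annulus converges to one of finitely many attractors. The motion on each attractor is the image of an irrational rotation under a function of bounded variation. Each attractor has positive finite length. Its irregular shape comes from jumps that decay geometrically along finitely many orbits.

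# 1 Introduction

Grossman and Stiglitz (1980) argued that some mispricing must persist if informed trading is to pay. What form does this mispricing take in the long run? Gardini et al. (2024) study this question in a market where fundamentalists stay out whenever the mispricing is small. Prices may then oscillate forever on sets of intricate shape, which the authors call weird quasiperiodic attractors.

Gardini et al. (2025a, b) find the same objects in many maps that consist of homogeneous linear branches separated by lines or curves. They observe that such maps have no hyperbolic cycles apart from the origin, and they propose that the generic attractor is quasiperiodic and not fractal. However, the absence of cycles does not imply quasiperiodicity. It also leaves open whether an attractor exists, how many attractors there are, and what their dimension is.

We answer these questions for typical maps with area-contracting branches.

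- Every trajectory that stays in a given annulus converges to one of finitely many asymptotically stable attractors.
- The motion on each attractor is quasiperiodic, with a single irrational frequency.
- Each attractor has positive finite length, and it lies within an exponentially small distance of $O(n)$ radial segments, for every $n$.

The word "typical" cannot be dropped. In logarithmic coordinates, the one-dimensional maps of this class with positive slopes are the interval translation maps of Boshernitzan and Kornfeld (1995). These authors found examples that do not reduce to interval exchanges, and conjectured that such examples are rare. Bruin and Troubetzkoy (2003) confirmed this for a special family, and Volk (2014) did so for three intervals. For any number of intervals, Drach et al. (2026) obtained an open dense set of maps that reduce to rotations.

Those results do not extend directly to the plane. The radial displacement now depends on the entire past, an attractor might cross the switching curves infinitely often, and the displacements cannot be varied independently. Our main tool is a counting argument that moves only the thresholds. It first shows that the number of crossings is finite. It then shows that the two trajectories leaving a crossing point come together again.

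Section 2 introduces the maps, Section 3 states the results, and Section 4 concludes. The proofs are in Appendices A to E.

# 2 Model setup and law of motion

### 2.1 Model setup

Let $m_n$ be the mispricing in period $n$, and consider

$$m_{n+1}=(1+b-c_0-c\,e_n)\,m_n-b\,m_{n-1},\tag{1}$$

where $e_n=1$ if $|m_n|>h$ and $e_n=0$ otherwise. Parameter $b$ is the market impact of chartists. Parameter $c$ is that of fundamentalists who enter only on strong signals, and $c_0$ is that of fundamentalists who always trade. The model of Gardini et al. (2024) has $c_0=0$.

In the state variable $(m_n,\sqrt b\,m_{n-1})$, the branches of (1) have the matrices

$$\begin{pmatrix}\tau&-\sqrt b\\ \sqrt b&0\end{pmatrix},\qquad \tau\in\{1+b-c_0,\ 1+b-c_0-c\}.\tag{2}$$

They contract area when $b<1$.

### 2.2 Law of motion

We treat a general class that contains (1). Write $x=e^s(\cos\theta,\sin\theta)$ and measure distances in the coordinates $(s,\theta)$. An *annulus* is a set $K=\{|s|\le s_0\}$. To *shift* a point by $a$ is to multiply it by $e^a$.

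The switching curves are finitely many graphs $s=h_i(\theta)$. Each $h_i$ is continuous with values in $\mathbb R\cup\{+\infty\}$ and is smooth where it is finite. Any two differ by at least a fixed positive amount wherever both are finite. Parallel lines that miss the origin are an example, and so are nested circles around it.

The *letter* $\ell$ of a point is the set of curves above which it lies. The points of a ray with a given letter form an interval. A point on a curve may take either adjacent letter, so our results hold under every convention. Each letter has a real $2\times2$ matrix $A_\ell$ with $|\det A_\ell|<1$.

The map $T_{t,\xi}$ has the matrices $e^tA_\ell$ and the curves $s=h_i+\xi_i$. Its trajectories are sequences of points with letters such that $x_{n+1}=e^tA_{\ell_n}x_n$. We let $t$ range over a compact interval on which $e^{2t}|\det A_\ell|\le\lambda$, where $0<\lambda<1$.

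To choose $\xi$, divide the circle into $2^n$ equal arcs $I$, for each $n\ge4$. Let $\chi_I$ be a rescaled copy of a fixed smooth bump with values in $[0,1]$, equal to $1$ on the concentric arc $3I$ and to $0$ outside $5I$. Put

$$\xi_i=\varepsilon_0\sum_{n\ge4}n^{-n}\sum_{I}\zeta_{i,I}\,\chi_I.\tag{3}$$

Here the $\zeta_{i,I}$ are independent and uniform on $[-1,1]$, and $\varepsilon_0>0$ is any number small enough to keep the curves apart. The series converges in $C^\infty$.

"Almost every parameter" refers to Lebesgue measure in $t$ times the law of $\xi$. Since the $h_i$ are arbitrary, this is prevalence in the sense of Hunt et al. (1992).

# 3 Analytical results

### 3.1 Preliminary observations

Fix an annulus $K$. Outside model (1), $C$ and $c$ denote large and small positive constants.

The *height* of a point near a curve is $s-h_i(\theta)-\xi_i(\theta)$. We write $+$ and $-$ for the letters above and below that curve. Let $d(x)$ be the smallest absolute height of $x$, truncated at $1$. It is Lipschitz on $K$.

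**Lemma 1:** *Let $x_0,\dots,x_n$ be a trajectory in $K$. Apply the same letters, with parameter $t'$, to a point $x_0'$ with $|\theta_0'-\theta_0|=\alpha\le c$. Then, for $i\le n$,*

$$|\theta_i'-\theta_i|\le C\lambda^i\alpha,\qquad \big|(s_i'-s_i)-(s_0'-s_0)-i(t'-t)\big|\le C\alpha.$$

*Moreover, two trajectories in $K$ with the same $n$ letters, for any parameters, end at angles that agree modulo $\pi$ up to $C\lambda^n$.*

To see this, use the bases $(x_i,x_i^\perp/|x_i|^2)$. In these bases the matrices are triangular, with diagonal entries $1$ and the determinant, and with bounded off-diagonal entries. Their products therefore have bounded off-diagonal entries, which gives the two estimates. The last statement follows from $|x_n\wedge x_n'|\le\lambda^n|x_0\wedge x_0'|$.

Thus nearby trajectories keep their radial offset until a curve separates them. We say that two trajectories have the same *$n$-past* if their last $n$ letters agree and their present angles differ by less than $\pi/2$. Their angles then differ by at most $C\lambda^n$.

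### 3.2 Main results

By an *attractor* we mean a compact invariant set that is asymptotically stable and in which every trajectory is dense.

**Proposition 1:** *For almost every parameter, each annulus $K$ contains only finitely many attractors, and every trajectory that stays in $K$ converges to one of them. Each of these attractors meets the switching curves in a finite number $k\ge1$ of points.*

**Proposition 2:** *For almost every parameter and each such attractor $\mathcal A$, there are an integer $q\ge1$, an irrational number $\alpha$, and a function $\varphi:G\to\mathcal A$ of bounded variation on $G=(\mathbb R/\mathbb Z)\times(\mathbb Z/q\mathbb Z)$ with the following properties. Let $R(\omega,i)=(\omega+\alpha,i+1)$, and let $\varphi^\pm$ be the one-sided limits of $\varphi$.*

*(1) The trajectories on $\mathcal A$ are exactly the sequences $\varphi^+(R^ng)$ and $\varphi^-(R^ng)$, with $g\in G$.*

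*(2) The angle of $\varphi$ is a pure jump function. Apart from jumps, its radial coordinate $s$ increases at a constant positive rate. All jumps lie on $k$ forward orbits of $R$, and the $n$th jump along each has size $O(\lambda^n)$.*

*(3) The set $\mathcal A$ has positive finite one-dimensional Hausdorff measure. For each $n$, it lies within $O(\lambda^n)$ of $O(n)$ radial segments of bounded total length. Its Hausdorff and box dimensions equal one.*

*(4) Along every trajectory that converges to $\mathcal A$, the time average of any continuous function of finitely many consecutive states equals the corresponding average over $G$.*

The hypothesis of Proposition 1 is met robustly. For instance, take two positive matrices, one with column sums above one that acts below the line $x+y=1$, and one with column sums below one that acts above it. Every trajectory in the positive quadrant then enters a fixed annulus and stays there.

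Parts (2) and (3) also account for the weird shapes. When $\lambda$ is close to one, many jumps can be large enough to see, and the attractor appears as a large collection of scattered radial segments.

### 3.3 Implications for mispricing

In model (1), let fundamentalists enter when $m_n>he^{\xi_1(\theta_n)}$ or $m_n<-he^{\xi_2(\theta_n)}$, where $\theta_n$ is the angle of $(m_n,\sqrt b\,m_{n-1})$. Their thresholds then depend on the recent trend, as weakly as we wish.

**Proposition 3:** *For almost every $\xi$ and almost every positive $(b,c_0,c)$ with $b<1$ and $c_0+c<2(1+b)$, the market has finitely many attractors. Every price path converges either to the fundamental value or to an attractor as in Proposition 2.*

In the second case, the autocovariances of the mispricing form an almost periodic sequence, so they do not die out. They are the same for all initial conditions in a given basin.

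# 4 Conclusions

For typical dissipative maps, weird attractors are finite in number within each annulus, quasiperiodic, and of finite length. Our proof requires both the scale factor and the perturbation of the curves. It therefore does not decide what happens for exactly straight switching lines, or on the slice $c_0=0$ of model (1). Nor does it cover branches that preserve or expand area.

# Appendix A: Recurrence estimates

A *full trajectory* is a bi-infinite trajectory in $K$. Full trajectories form a compact space. A *minimal set* $X$ is a minimal set of the time shift $T$ on this space. We speak of its points by referring to time zero. Our estimates hold for every annulus, and we also apply them to slightly larger annuli without comment. The parameter sets below are built from analytic sets by countable operations, so they are measurable.

**Lemma 2:** *Consider parameters with $|t-t'|\le c\delta/n$ and $\|\xi-\xi'\|_\infty\le c\delta$. Their trajectories of length $n$ in $K$ with at most $v$ visits to $\{d\le\delta\}$ produce at most $C\delta^{-2}2^v$ words.*

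Proof. Cover $K$ by $C\delta^{-2}$ sets of diameter $c\delta$. By Lemma 1, the words starting in one such set form a binary tree that branches only at visits to $\{d\le\delta\}$. ∎

**Lemma 3:** *For every $\xi$, almost every $t$, and every annulus, the following hold.*

*(D1) For small $\delta$, every trajectory of length $\delta^{-9}$ in $K$ visits $\{d<\delta\}$.*

*(D2) For each $\nu$ and all small $\delta$, the visits of a full trajectory to $\{d\le\delta\}$ are at least $|\log\delta|^\nu$ steps apart. In particular, it meets the curves at most once.*

*(D3) Suppose two full trajectories agree up to time zero, the letters of $x_i$ and $x'_{i+m}$ agree for large $i$, and the distance between these points tends to zero. Then $m=0$.*

We call such parameters *regular*. The use of invariant measures below follows Katok (1987). The subsequent bootstrap resembles that of Scheglov (2020) for billiards.

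Proof. (D1) Suppose $d\ge\delta$ for $\delta^{-8}$ steps. Two of the first $C\delta^{-2}$ points are within $c\delta$ of each other. By Lemma 1, the letters are periodic from then on, with period at most $C\delta^{-2}$. By Lemma 2, at most $C\delta^{-7}$ repeating words arise as $t$ varies. By Lemma 1, each of them determines $t$ within $C\delta^8$. These values of $t$ thus have measure at most $C\delta$. Apply Borel–Cantelli to dyadic $\delta$.

(D2) The condition that a given word carries a point of one curve onto a given curve has the form $t=F(\theta)$, with $F$ smooth. By Sard's theorem, for almost every $t$ only countably many points of the curves ever return to the curves. An invariant measure charging the curves would then, by recurrence, produce a periodic point. This is possible for only countably many $t$.

Take a compact set $\mathcal T$ of the remaining $t$. No invariant measure on the compact space of pairs of $t\in\mathcal T$ and a full trajectory charges the curves. Hence the frequency of visits to $\{d\le\delta\}$ on long pieces tends to zero with $\delta$, uniformly. By Lemma 2, the number $N(n)$ of words of length $n$ on all these full trajectories is $e^{o(n)}$.

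Suppose $d\le e^{-L}$ at times $0$ and $n$, where $1\le n\le n_1$. The two curves, the $CL$-past, and the next $n$ letters determine $t$ within $Ce^{-L}$. Such $t\in\mathcal T$ therefore have measure at most

$$Cn_1N(CL+n_1)e^{-L}.\tag{4}$$

Taking $n_1=L$ and applying Borel–Cantelli gives (D2) with $\nu=1$. Now restrict to a set on which (D2) holds uniformly with exponent $\nu$. Lemma 2 with $\delta=\exp(-n^{1/(\nu+1)})$ gives $\log N(n)\le Cn^{1/(\nu+1)}$ on this set. Then (4) is summable for $n_1=L^{\nu+1/2}$. Induction proves (D2).

(D3) Fix $m\ne0$ and the time from which the letters agree. By Lemma 1, $s_n-s'_{n+m}=O(\lambda^n)$. Hence the $n$-past and the two subsequent words determine $t$ within $O(\lambda^n)$. Such $t\in\mathcal T$ have measure $O(N(3n)^2\lambda^n)$, which tends to zero. ∎

We call a piece of trajectory a *cycle* when we compare its endpoints. Its *drift* is their distance, and its *clearance* is the minimum of $d$ along it. Property (D1) has two consequences.

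*(D4) For small $\delta$, a cycle with clearance at least $\delta$ has drift at least $\delta^{11}$.* Indeed, by Lemma 1 its word can be repeated $c\delta/\text{drift}$ times with clearance $\delta/2$.

*(D5) Two trajectories in $K$ with eventually equal letters and converging angles approach each other at rate $O(\lambda^n)$. Two full trajectories with the same $n$-past for every $n$ agree up to time zero.* Indeed, their radial offset converges in the first case and is constant in the second. If it were nonzero, the trajectory halfway between them would violate (D1).

**Lemma 4:** *For a regular parameter and large $M$, the points of full trajectories with $d\le e^{-M}$ have at most $(\log M)^{1/5}$ different $M^{10}$-pasts.*

Proof. Put $\delta=e^{-L}$. Let $H(L)$ be the number of sets of diameter $\delta$ needed to cover the points of full trajectories with $d\le\delta$.

From a point with $d\le\delta/2$, go back to the preceding visit to $\{d\le\delta\}$. Two such pieces that start within $c\delta$ of each other, with the same letter, have the same word. Indeed, they stay close, and when one ends the other has $d\le\delta$ and ends too.

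By (D2), the points with $d\le\delta/2$ thus have at most $CH(L)$ different $L^\nu$-pasts. It follows that $H(L')\le CH(L)$ for large $L$ and $L+1\le L'\le L^{\nu-1}$, with $C$ independent of $\nu$. Iteration gives

$$H(L)\le C_\nu(\log L)^{\log C/\log(\nu-1)}.$$

Take $\nu$ large and $L=M-1$. ∎

# Appendix B: Moving the thresholds

Fix $t$ and the curves. A *gate* is a curve together with an angle $\theta_j$. Suppose we are given $k$ gates and bumps $\chi_j$ from (3), with $\chi_j=1$ near $\theta_j$. Bumps on the same curve have disjoint supports. Adding $\beta_j\chi_j$ to the curves gives a map $T_\beta$, for $\beta\in\mathbb R^k$.

We use four small numbers satisfying

$$\eta\le\epsilon^{24},\qquad 100\epsilon\le\delta,\qquad 10\delta\le\Delta,$$

with $\eta$ much smaller than the widths of the bumps. A point is *at gate $j$* if it is near that curve and its angle is within $\eta$ of $\theta_j$. We measure heights at gates from the curves of $T_0$, so the threshold at gate $j$ is $\beta_j$.

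Call $\beta$ *active* if it is regular, with prescribed constants in (D1), and $T_\beta$ has a minimal set $X_\beta$ such that:

- every point of $X_\beta$ with $d\le\Delta$ is at a gate;
- every gate contains a point of $X_\beta$ with $d\le\eta$.

Let $Q=\prod Z_j$ be a cube of side $\delta$. *Zone $j$* consists of the points at gate $j$ with height in $Z_j$. A *passage* starts in a zone $j$ at a height $z$, with either letter $\sigma=\pm$. It then follows the map given by the center of $Q$ until it next reaches a zone. We require its intermediate points with $d\le3\delta$ to be at gates. Its *source* is $(j,z,\sigma)$. We measure sets of sources by Lebesgue measure in $z$.

*(P) Two passages with the same source, both ending at least $C\eta$ inside their zones, have the same word and end within $C\eta$ of each other.*

Indeed, they stay within $C\eta$ by Lemma 1, intermediate points have $d\ge\delta/2$, and when one passage ends the other is also in a zone.

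We obtain *families* of passages by shifting a single backward trajectory so that its endpoint sweeps an interval in a zone. We cut each shifted trajectory at its preceding visit to a zone. The map from endpoint to source is a piecewise translation. By (P), it is injective, since equal sources force equal lengths and hence equal shifts. Also by (P), families whose intervals are $C\eta$ apart have disjoint sources. Here and below, intervals are trimmed by $C\eta$ where necessary.

For the rest of this appendix, let $k\ge2$, and let $E$ be a set of active parameters that is $\epsilon$-dense in $Q$ for the maximum norm.

A *loop* is a passage from a zone to itself that ends at least $10\epsilon$ inside the zone. Its height changes by at least $\sqrt\eta$. Otherwise, choose a parameter in $E$ whose threshold in this zone is about $5\epsilon$ from the source, on the appropriate side, and whose other thresholds are nearly central. The loop would be a cycle contradicting (D4).

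A loop is *restoring* if it starts with $+$ and falls, or starts with $-$ and rises.

**Lemma 5:** *A zone cannot have restoring loops from $(z,+)$ to $z-a$ and from $(z',-)$ to $z'+b$ if either (i) $z\le z'$, or (ii) $a,b,|z-z'|\le\delta/10$.*

Proof. Let $j$ be the zone. In both cases the interval

$$S=[\min(-a,z'-z),\ \max(0,z'-z+b)]$$

has length at most $\delta-20\epsilon$. Choose $\beta\in E$ with $|\beta_j-z'|\le\epsilon$, and with each other $\beta_i$ within $\epsilon$ of the midpoint of

$$[\min Z_i+\max S,\ \max Z_i+\min S].$$

Put $H=[\beta_j-a-\epsilon,\beta_j+b+\epsilon]$.

Take a point of $X_\beta$ at gate $j$ with height in $H$. Compare its trajectory with the loop that has the same first letter. The offset lies within $2\epsilon$ of $S$. So, while the trajectory follows the loop, it stays at least $6\epsilon$ from the other thresholds, on the same side as the loop.

If it follows the whole loop, it returns to $H$, because $a,b\ge\sqrt\eta$. Otherwise it leaves the loop at gate $j$. Suppose the loop is then above the zone while our trajectory is below $\beta_j$. This point of the loop is higher than its endpoint, so our trajectory is higher than the shifted endpoint, which lies in $H$. It is therefore in $H$ again. The opposite case is symmetric.

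The trajectory thus returns to $H$ forever without approaching another threshold. This contradicts the minimality of $X_\beta$. ∎

The proof tolerates errors $O(\eta)$ along the loops. In case (ii), it also allows one of the two sources to lie outside the zone.

For $\beta^*\in Q$, call a source *admissible* if it is $(j,z,+)$ with $z\ge\beta_j^*-8\epsilon$, or $(j,z,-)$ with $z\le\beta_j^*+8\epsilon$. The admissible sources have measure at most

$$k(\delta+16\epsilon).\tag{5}$$

Call $\beta_j^*$ *separating* if, in zone $j$, all restoring $-$ loops start at or below it and all restoring $+$ loops start at or above it. Separating values exist by Lemma 5(i). They make the sources of all restoring loops admissible.

**Lemma 6:** *Divide the part of each zone that lies $10\epsilon$ inside it into intervals of length $\epsilon$. For every $\beta^*\in Q$, each interval is swept by a family of passages whose sources are admissible or belong to restoring loops. The sources are distinct, and each zone accounts for measure at least $\delta-30\epsilon$ of them.*

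Proof. For an interval in zone $l$, choose $\beta\in E$ with $\beta_l$ within $\epsilon$ of its center. Require each other $\beta_i$ to be within $6\epsilon$ of $\beta_i^*$ and at least $4\epsilon$ inside $Z_i$. Take a point of $X_\beta$ at gate $l$ with $d\le\eta$.

Shifts of its past by at most $2\epsilon$ sweep the interval. They keep their letters outside the zones, and they meet a zone by (D1). A source in another zone is admissible. A source in zone $l$ lies, up to $\eta$, on the side of the endpoint indicated by its letter, so the loop is restoring. ∎

For separating $\beta^*$, these passages use all admissible sources except a set of measure $O(k\epsilon)$. There is no room for a further family of substantial size.

# Appendix C: Proof of Proposition 1

**Lemma 7:** *For almost every parameter and all large $M$, two points of a minimal set that have $d\le e^{-M^3}$ and are within $e^{-M^3}$ of each other have the same $M^{10}$-past.*

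Proof. We may restrict to regular parameters with fixed constants in (D1), and in (D2) for $\nu=10$. Suppose the claim fails for $X$ and $M$.

Classify the points of $X$ with $d\le e^{-M}$ by their curve and their $M^{10}$-past. By Lemma 4 there are $O((\log M)^{1/5})$ classes. In each class $w$, choose a point with the smallest value $d_w$ of $d$, and let $\theta_w$ be its angle.

Put $F=\exp\sqrt{\log M}$. By pigeonhole, there is an integer $m\in[M^2,M^3/2]$ such that none of the numbers $-\log d_w$ and $-\log|\theta_w-\theta_{w'}|$ lies in $[m/F,mF]$. The classes with $d_w<e^{-mF}$ then form $k$ tight clusters, and clusters on the same curve are $e^{-m/F}$ apart.

Take the clusters as gates, with $\Delta=e^{-m}$ and $\eta=e^{-1000m}$. The parameter is active. Moreover, one gate, say the first, contains two points with $d\le\eta$ and different $M^{10}$-pasts.

*The case $k=1$ is impossible.* For $r\in[\Delta^{13},\Delta]$, follow the two points back to their preceding visits to $\{d\le r\}$. The heights there have absolute value at least $r^{12}$, since otherwise a shift by $\pm r/2$ would contradict (D4). They also have opposite signs. Otherwise the two pieces would stay less than $r$ apart, keep the same letters, and end together. Their common word would be longer than $M^{10}$ by (D2).

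For $r=\Delta$, let the heights be $a$ and $-b$, and let the words be $u$ and $v$. By symmetry, assume $a\ge b$. If $a-b\le\sqrt\eta$, then following $u$ and $v$ from height $a/2$ gives a cycle contradicting (D4).

Otherwise take $r=a-\sqrt\eta$. The second visit is unchanged, so the first moves to an earlier time and a height $a'\in[r^{12},r]$. From there the trajectory follows $u$ and reaches height $a'-a+O(\eta)$. This is a visit to $\{d\le r\}$ strictly before time zero and after the visit at height $a'$, a contradiction.

*The case $k\ge2$ is improbable.* Take the least $n$ with $2^{-n}\le e^{-m/F}/100$. The arcs of level $n$ containing the gates have disjoint bumps. There are at most $\exp(Ckm/F)$ choices of these arcs.

Fix one choice, and condition on $t$ and all other coefficients in (3). Then $\beta$ is uniform in a cube of side at least $e^{-m}$. Apply Lemma 2 at scale $e^{-\sqrt m}$, together with (D2). The parameters under consideration in this cube produce at most $\exp(Ck\sqrt m)$ pasts of length $Cm$. Hence $\exp(Ck^2\sqrt m)$ choices specify the gates to accuracy $\eta/2$.

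Fix the gates. Let $E$ be the set of active $\beta$ with two pasts at the first gate, as above. For $\delta\in[e^{-3m},e^{-2m}]$ and $\epsilon=\delta/(100k)$, this set is not $\epsilon$-dense in any cube of side $\delta$. Otherwise, apply Lemma 6 with separating $\beta^*$, using both pasts at the first gate. Their sources are disjoint by (P) and (D2). We would obtain admissible sources of measure at least $(k+1)(\delta-30\epsilon)$, contradicting (5).

Thus, when such a cube is divided into $(100k)^k$ equal cubes, one of them misses $E$. Iterate this through the available scales. Since $k\log(100k)=o(\log F)$, the conditional probability of $E$ is at most $\exp(-m/\sqrt F)$.

The total probability for a given large $M$ is therefore at most

$$\sum_{m,k}\exp\big(Ckm/F+Ck^2\sqrt m-m/\sqrt F\big)\le e^{-M}.$$

Borel–Cantelli completes the proof. ∎

Call a regular parameter *typical* if it satisfies Lemma 7 for every annulus. Put $\psi(\delta)=\exp(-\log^2\delta)$.

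**Lemma 8:** *A minimal set $X$ of a typical parameter meets the curves in finitely many points $p_1,\dots,p_k$, with $k\ge1$, and each has a unique past in $X$. For small $\delta$, every point of $X$ with $d\le\delta$ is near some $p_j$, with angle within $\psi(\delta)$ of that of $p_j$. Both continuations $p_j^+$ and $p_j^-$ belong to $X$.*

Proof. By (D1), $X$ meets the curves. Points with the same $M^{10}$-past have angles within $C\lambda^{M^{10}}$, so Lemma 7 can be applied for successive values of $M$. It follows that sufficiently close crossing points coincide and have the same past. By compactness, a point with $d\le\delta$ is near a crossing point. For this pair the induction continues until $M^3$ is comparable to $|\log\delta|$, which gives the angular bound.

For the last claim, apply (D1) to the past of $p_j$ shifted by $\delta$. One of the last $\delta^{-9}+1$ points of that past has height in $[-2\delta,0)$. Among the points with a small negative height $-\rho_i$ at time $-i$, choose one minimizing $\rho_i+i\delta^{11}$. Then $\rho_i\le3\delta$, and all later negative heights are at least $\delta^{11}$ lower.

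By compactness, for small $\delta$ this point is near some $p_l$ with $p_l^-\in X$. The trajectory $p_l^-$ follows it with offset $\rho_i+O(\psi(\rho_i))$ and arrives just above $p_j$. Letting $\delta\to0$ gives $p_j^+\in X$. The other sign is symmetric. ∎

**Lemma 9:** *For such a set $X$, there is $r_0>0$ with the following property. Let $r\le r_1\le r_0$, $|t'-t|\le r^{11}$, and $\|\xi'-\xi\|_\infty\le r/10$. A trajectory of $T_{t',\xi'}$ that starts within $r_1^{11}$ of $X$ stays within $Cr_1$ of $X$. Eventually it is within radial distance $Cr$ and angular distance $C\psi(Cr)$ of a point of $X$.*

Proof. Let $\rho\in[r,r_1]$. Suppose the trajectory has a companion in $X$ with radial offset at most $\rho$ and angular offset $\alpha\le\rho^{11}$. Follow both for $N=C\rho^{-9}$ steps. Whenever their letters differ, the companion has $d\le3\rho$ and is near some $p_j$. Replace it by whichever of $p_j^\pm$ has the required letter.

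By (D2), replacements are at least $|\log3\rho|$ steps apart. The angular offset after $n$ steps is thus at most $C\lambda^{n/2}\alpha+C\psi(3\rho)$. Up to an error $O(\rho^{11})$, a replacement either reduces the radial offset without changing its sign or leaves it at most $\rho/10$ in size. Over all $N$ steps, the errors add up to $O(\rho^2)$.

Suppose the radial offset stayed at least $\rho/3$ in size. Shift the perturbed trajectory by $\rho/6$ toward its companion, and replace $t'$ by $t$. This gives an unperturbed trajectory with $d\ge\rho/30$ for $N$ steps, contradicting (D1).

After $N$ steps, the initial assumptions therefore hold with $\rho/2$. Halve $\rho$ until $\rho<2r$, and then keep repeating the argument. ∎

Proof of Proposition 1:

By Lemma 8, every forward trajectory starting from a point of $X$ belongs to $X$. By Lemma 9 without perturbation, the image of $X$ in the plane is an attractor, and it has a neighborhood that meets no other minimal set.

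Every trajectory that stays in $K$ accumulates on a minimal set and hence converges to its image. If there were infinitely many minimal sets, a Hausdorff limit of them would contain a minimal set that is not isolated. This is impossible. ∎

# Appendix D: Matching

We say that $p_j$ *matches* if $p_j^+$ and $p_j^-$, possibly after different numbers of steps, have the same letters and approach each other. An exact coincidence of this kind, under the same name, is part of the stability criterion of Drach et al. (2026). By (D3), the two numbers of steps are equal.

Order letters by inclusion and forward trajectories lexicographically, writing $\prec$. A point of $X$ at small height $z>0$ above $p_j$ keeps the offset $z+O(\psi(z))$ from $p_j^+$ until they separate. Hence, for points of $X$ near $p_j$,

$$x\succeq p_j^+\ \text{ if $x$ has letter }+,\qquad x\preceq p_j^-\ \text{ if $x$ has letter }-.\tag{6}$$

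Place gates at the $p_j$, with zones of length $\delta$ centered on the thresholds, and measure heights from these thresholds. Initial pieces $u_j$ of $p_j^+$ and $v_j$ of $p_j^-$ are *bridges* if their intermediate points have $d>4\delta$ and their final angles differ by at most $C\eta$. Let $v_j$ end at radial offset $\kappa_j$ from $u_j$. We call the sources $(j,z,-)$ and $(j,z+\kappa_j,+)$ *twins*.

Passages from twins follow $v_j$ and $u_j$ and are then within $C\eta$ of each other. From that moment on, the conclusion of (P) applies to them. A single family cannot contain twins, because the bridges start with different letters and stay away from the zones in between. We may therefore identify twins in all counts of sources.

**Lemma 10:** *Let the zones be $[-\rho,\rho]$, and suppose every $p_j$ has bridges with $|\kappa_j|\le\gamma$, where $\gamma\ge\eta$. Let up to three trajectories of $X$ be at the same gate at a given time, with heights in $[-\rho+\sigma,\rho-\sigma]$ and within $\gamma$ of each other. If $\sigma\ge Ck\gamma$, they can be shifted by at most $\sigma$ so that the passages ending at that time have pairwise equal or twin sources.*

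Proof. Shifts by at most $\rho$ keep their letters outside the zones, so they produce passages. Let $Y$ be the interval of length $\sigma$ centered at one of the given heights. Sweep the rest of the zones with the pasts of the $p_l$. With twins identified, this uses sources of measure at least $2k\rho-\sigma-Ck\eta$, out of at most $2k\rho+k\gamma$.

Each given trajectory, swept over $Y$, uses measure $\sigma$ of the remainder. The remainder has measure $\sigma+O(k\gamma)$, so these sets have a common element. ∎

**Lemma 11:** *For almost every parameter, all crossing points of all minimal sets match.*

Proof for $k=1$:

Call a pair of words $(u,v)$ *reduced* if $p_1^+$ begins with $uv$, $p_1^-$ begins with $vu$, and their heights after $u$ and $v$, respectively, are small numbers $-a<0<b$.

Such a pair exists. By (D1), within $C\delta^{-9}$ steps $p_1^+$ reaches a height in $[-\delta,0)$ and $p_1^-$ reaches one in $(0,\delta]$. Choose $r\in[\delta,2\delta]$ at least $\delta^{11}$ away from all values of $d$ on these pieces. By Lemmas 1 and 8, the first entries into $[-r,0)$ and $(0,r]$ give a reduced pair.

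Let $(u,v)$ be reduced, with $a\ge b$. If $b<a^{12}$, following $v$ from height $-a/2$ contradicts (D4). If $a-b<a^{12}$, following $uv$ from height $b/2$ does so. Hence the heights after $uv$ and $vu$, which are $b-a+O(\psi(a))$, lie between $-a$ and $0$ with a margin much larger than $\psi(a)$. Both trajectories therefore continue with $v$, and $(uv,v)$ is reduced, with no larger heights. If $a<b$, the same argument gives the pair $(u,vu)$.

Each step appends the same word to $uv$ and $vu$. By induction, the letters of $p_1^\pm$ agree after time $|uv|$, and (D5) applies.

Proof for $k\ge2$:

Suppose matching fails on a set of positive measure. By a countable decomposition, we may fix $k$, the constants of (D1) and of Lemmas 8 and 9, and a ball of diameter $r_0^{11}$ that meets the offending minimal set. We may also fix arcs with disjoint bumps that contain the angles of the $p_j$. Conditioning on all other coefficients leaves a set $\mathcal E$ of pairs $(t,\beta)$ with positive measure.

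By Lemmas 8 and 9, two parameters in $\mathcal E$ with $|t-t'|\le r^{11}$ and $|\beta-\beta'|=O(r)$ have crossing angles that differ by less than any power of $r$, as $r\to0$. Thus, with gates at the crossing points of $(t,\beta)$, all parameters of the slice $\mathcal E_t$ within $O(r)$ of $\beta$ are active for $\Delta=\sqrt r$ and $\eta=r^{100}$. At a density point of the slice, Appendix B applies with $r^2\le\epsilon=o(r)$.

*Step 1: Choice of scales.* For almost every $(t,\beta)\in\mathcal E$, there is a sequence $r\to0$ with the following property.

*(N) For every $L$ there is $\gamma_L>0$ such that, eventually, no map $T_{t,\beta'}$ with $|\beta'-\beta|\le Lr$ has a cycle that starts within $Lr$ of some $p_j$, has clearance at least $r/L$, and has drift at most $\gamma_Lr$.*

To prove this, fix $\beta$ and $L$, and restrict $t$ to an interval of length $r$. On this interval the $p_j$ vary by $o(r)$. So we can approximate $\beta'$ and the starting point within $cr/L$ by one of $C_L$ fixed choices. Fix one of them.

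Let such a cycle have word $w$ of length $n$, and let $A_w$ be the corresponding product of matrices. The matrix $B=e^{nt}A_w$ has bounded norm, and $|\det(I-B)|\le C\gamma_Lr$. One eigenvalue has modulus at most $\sqrt\lambda$, so the other is $1+O(\gamma_Lr)$. Thus

$$|t-t_w|\le C\gamma_Lr/n,$$

where $e^{-nt_w}$ is the spectral radius of $A_w$. Powers of a common word have the same $t_w$, and we keep only the shortest that occurs.

Let $\gamma_L$ be small. For $|t'-t_w|\le cr/(Ln)$, the trajectory of our fixed choice follows $ww$ with clearance $r/(2L)$ and nearly returns at time $n$. If this also holds for a word $w'$ of length $n'\ge n$, Lemma 1 shows that $w'w'$ has period $n$. A word of length at least $n+n'$ with periods $n$ and $n'$ has period $\gcd(n,n')$ (Fine and Wilf 1965). Hence $w$ and $w'$ are powers of a common word.

The enlarged intervals of the words we kept are therefore disjoint. Consequently, for small $r$, the offending $t$ have total measure at most $C_L\gamma_L$. We can make $\sum_LC_L\gamma_L$ arbitrarily small, and Fatou's lemma along dyadic $r$ gives (N).

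Fix $t$ such that $\mathcal E_t$ has positive measure and almost all its points satisfy (N). By Egorov's theorem, there is a subset $E'$ of positive measure on which the density of $\mathcal E_t$ tends to one uniformly. Fix a density point $\beta\in E'$ of $E'$ that satisfies (N). Orders of magnitude below refer to its sequence $r$, and we pass to subsequences freely.

*Step 2: Approximate matching.* Fix $j$ and a cube $Q_0$ within $O(r)$ of $\beta$, with side comparable to $r$. We claim that $Q_0$ contains a cube of comparable size in which, for every parameter of $\mathcal E_t$, the following holds. There are initial pieces $u_j,v_j$ of $p_j^+,p_j^-$ that have $d\ge cr$ after their first points, and whose endpoints have angular offset $O(\eta)$ and radial offset $o(r)$.

Take a parameter of $\mathcal E_t$ near the center of $Q_0$, and let $\rho$ be a tenth of the side. Its minimal set has two consecutive visits to $\{d\le\rho\}$, the first at gate $j$ and the second at a gate $l\ne j$. By symmetry, let the first letter be $-$. By (N), no intermediate point is within $o(r)$ of either endpoint.

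Center zones $j$ and $l$ at these endpoints, and the other zones at the thresholds. For a small side $\delta$ comparable to $r$, the shifts of this piece are passages from all sources $(j,z,-)$ to zone $l$. Call them *direct*. By (P), restoring $-$ loops in zone $j$ can start only within $C\eta$ of its bottom.

No loop changes height by $o(r)$. If such a loop had an intermediate point within $o(r)$ of its end, the piece between them would contradict (N). If it had none, placing the threshold a small multiple of $r$ from its source would make the whole loop contradict (N). Hence restoring $+$ loops start at least $cr$ above the bottom.

Choose $z_0$ a small fixed multiple of $r$ above the bottom, and put $\tau=\sqrt{\epsilon r}$. Both $z_0-2\tau$ and $z_0+2\tau$ are separating. Fix separating values in the other zones. Let $Y$ consist of the intervals of Lemma 6 that are swept by the direct passages with $|z-z_0|\le\tau$. Combine three collections:

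- the passages of Lemma 6 for $\beta_j^*=z_0+2\tau$ that end outside $Y$;
- those for $\beta_j^*=z_0-2\tau$ that end in $Y$;
- the direct passages that end in $Y$.

Their sources are distinct, since the direct sources are not admissible for $z_0-2\tau$. Their total measure is $k\delta+2\tau-O(\epsilon)$. By (5), some source is not admissible for $z_0+2\tau$. It must belong to the second collection, so it is of the form $(j,z,+)$ with $|z-z_0|\le3\tau$.

This passage and a direct one start within $o(r)$ of each other, with opposite letters, and end within $o(r)$ at gate $l$. By Lemma 1, they give $u_j$ and $v_j$ on a small cube centered at $z_0$ in coordinate $j$ and at the centers of the other zones. This proves the claim.

Apply the claim successively to $j=1,\dots,k$, and choose $\beta'\in E'$ in the last cube. From now on $X$ is its minimal set. Let $U_j$ and $V_j$ be the continuations of $u_j$ and $v_j$. If their letters always agree, $p_j$ matches by (D5). We rule out the two other possibilities.

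*Step 3: The order $U_j\prec V_j$ is impossible.* Suppose it holds, and let $\kappa>0$ be the difference of heights at the first disagreement. Then $\kappa=o(r)$. Use centered zones of length $\delta=100\kappa$, with $\eta=\kappa^{100}$ and $\Delta=\sqrt\kappa$. Since $\beta'\in E'$, Appendix B applies with $\epsilon=o(\kappa)$.

Extend $u_j$ and $v_j$ until one of them first has $d\le4\delta$. If their angular offset is then $\alpha$, their radial offset is $\kappa+O(\alpha)$. Lemma 8 gives $\alpha\le2\psi(C\alpha+C\kappa)$, and therefore $\alpha\le\eta$. So the extended pieces are bridges with $\kappa_j=\kappa+O(\eta)$.

A restoring $-$ loop in zone $j$ rises by at least $0.9\kappa$. Otherwise its twin would fall by at least $0.09\kappa$, contrary to Lemma 5(ii). Likewise, a restoring $+$ loop falls by at least $0.9\kappa$.

Apply Lemma 6 with $\beta_j^*$ at the center and the other coordinates separating. Identify twins in zone $j$ by assigning $z$ to $(z,-)$ and $z-\kappa_j$ to $(z,+)$. Up to $O(\eta)$, all admissible or restoring sources in this zone lie in $[-50.1\kappa,49.1\kappa]$. The available sources thus have total measure at most $k\delta-0.8\kappa+o(\kappa)$. But Lemma 6 requires $k\delta-o(\kappa)$, a contradiction.

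*Step 4: The order $V_j\prec U_j$ is impossible.* We now know that $V_i\preceq U_i$ for all $i$, and we return to scale $r$. Suppose $V_j\prec U_j$. Write $U$ and $V$ for $p_j^+$ and $p_j^-$, each timed so that the first disagreement of $U_j$ and $V_j$ occurs at time zero. This happens within $o(r)$ of some $p_l$. Let $W^\pm=p_l^\pm$, with common past $W$.

A *common visit* is a time between the end of $u_j,v_j$ and zero at which $U,V,W$ are at the same gate, and from which their letters agree until time zero. Time zero is a common visit. At each common visit, the three heights differ by $o(r)$. After the first one, every visit of $W$ to $\{d\le r\}$ is common.

Let $\rho_0$ be a small multiple of $r$. Consider the successive record minima of $d(W)$ along the common visits. By (N), only boundedly many lie in $[\rho_0,2\rho_0]$. So there are $\rho\in[\rho_0,2\rho_0]$ and $\sigma$ comparable to $r$ such that the first common visit with $d(W)\le\rho+2\sigma$ has $d(W)\le\rho-2\sigma$.

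Apply Lemma 10 at this visit. Suppose the source of $W$ is at gate $i$ and has letter $+$. There are three cases.

- The source of $U$ is its twin. By (6), at the end of the bridges we have $U\preceq V_i\preceq U_i\preceq W^-$. But the next disagreement of $U$ and $W^-$ is at time zero, where $U$ has letter $+$.
- The sources are equal, and the passage of $U$ starts at $p_j$. Then (6) again gives $U\preceq W^-$, with the same contradiction.
- The sources are equal and occur after $p_j$. They then occur after the end of $u_j$, which has $d\ge cr$. This is an earlier common visit with $d(W)\le\rho+\sigma$, contrary to our choice.

If the source of $W$ has letter $-$, use $V$ and $W^+$ instead.

Hence all crossing points of $X$ match. This contradicts $\beta'\in\mathcal E_t$. ∎

# Appendix E: Proofs of Propositions 2 and 3

Let $X$ be a minimal set of a typical parameter, with all crossing points matching.

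**Lemma 12:** *Two distinct trajectories of $X$ that eventually have the same letters and approach each other are $T^mp_j^+$ and $T^mp_j^-$, for some $j$ and $m$.*

Proof. Take $\rho_0$ small and $\eta=\rho_0^{100}$. By (D2), (D3), and (D5), the first $\log^2\rho_0$ steps of $p_j^\pm$ are bridges for zones of size comparable to $\rho_0$, with $\kappa_j=O(\eta)$.

Consider the times at which both trajectories are at the same gate and from which their letters agree. There is a first such time, since the trajectories are distinct. At these times their heights differ by $O(\eta)$. By (D1), at most $\rho_0^{-9}+1$ record minima of $d$ along these times lie in $[\rho_0,2\rho_0]$.

We can therefore choose a visit as in Step 4, with $\sigma=\rho_0^{11}$, and apply Lemma 10. Equal sources would give an earlier visit, so the sources are twins. Thus the trajectories pass simultaneously within $3\rho_0$ of some $p_j$, on opposite sides. They follow the bridges and then have the same letters forever.

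This happens a bounded number of steps before their last disagreement, which does not depend on $\rho_0$. Let $\rho_0\to0$ and use the uniqueness of the past of $p_j$. ∎

Proof of part (1) of Proposition 2:

By (D2) and Lemma 2, $X$ has $e^{o(n)}$ words of length $n$. Its angles therefore form a null set, and some line through the origin misses $X$. Add to each letter the side of this line. By (D5), $X$ becomes a minimal subshift, and trajectories with the same future approach each other. By (D1) and (D2), it has no periodic trajectory.

Let $m_j$ be the time just after the last disagreement of $p_j^\pm$, and let $f_j$ be their common future from then on. By Lemma 12, the $f_j$ are distinct.

Suppose a long word $w$ has two left extensions. By Lemma 12 and compactness, two trajectories realizing them are close to $T^{m_j}p_j^\pm$ for some $j$. Label the extensions $\pm$ accordingly. By (6), $f_j$ lies between the two futures, so $w$ is a prefix of $f_j$.

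Hence, for each length at least some $N$, exactly $k$ words have two left extensions, and none has more. The total numbers of left and right extensions are equal. So the only words with several right extensions are the $k$ pasts of the $p_j$, with extensions $\pm$. Also by (6), the words $+w-$ and $-w+$ cannot both occur.

We now use the standard construction of an interval exchange from its language; compare Ferenczi and Zamboni (2008). Let $\mu$ be an invariant probability measure on $X$. It has full support and no atoms. For $|w|\ge N$, take an interval $I_w$ of length $\mu(w)$. Subdivide it according to right extensions, with $-$ to the left of $+$, and separately according to left extensions in the same way.

Since $+w-$ and $-w+$ do not both occur, the two resulting positions of $I_{awb}$ in $I_w$ coincide. Nested intervals thus define a continuous surjection

$$\pi:X\to\bigsqcup_{|w|=N}I_w,$$

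under which $T$ becomes an interval exchange. By (6) and Lemma 12, $\pi$ identifies exactly the pairs $T^mp_j^\pm$ with $m\le-N$ or $m\ge m_j$. The discontinuities of the exchange are the points $\pi(T^{-N}p_j^\pm)$, and those of its inverse are the points $\pi(T^{m_j}p_j^\pm)$.

For $-N<m<m_j$, the point $\pi(T^mp_j^-)$ is a right endpoint and $\pi(T^mp_j^+)$ is a left endpoint. Every endpoint arises exactly once in this way. Indeed, its preimages are endpoints until one of them is a discontinuity, and there are no periodic trajectories.

Glue these endpoints in pairs. The result is a finite union of circles, on which the exchange is a minimal orientation-preserving isometry. It is therefore the rotation $R$ of some $G$. The map $\pi:X\to G$ identifies exactly the pairs $T^mp_j^\pm$, $m\in\mathbb Z$. Define $\varphi(g)$ as the point at time zero of $\pi^{-1}(g)$, choosing $+$ when there are two preimages. This proves (1). ∎

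Proof of parts (2) and (3) of Proposition 2:

The function $\varphi$ has one-sided limits. It can jump only at $\pi(T^mp_j^\pm)$ with $m\ge1$, and these jumps are $O(\lambda^m)$ by (D5).

Cut $G$ at the points $\pi(T^mp_j^\pm)$ with $|m|\le n$. On each of the resulting $O(n)$ arcs, the $(n-C)$-past is constant, so the angle varies by $O(\lambda^n)$. Letting $n\to\infty$ shows that the angle is a pure jump function.

If $g<g'$ lie in one arc, the corresponding trajectories satisfy $x\prec x'$. By Lemma 1, $s(x')-s(x)\ge-C\lambda^n$. The negative variation of $s$ therefore comes only from its jumps. Hence $s$ has bounded variation, and the nonatomic part of $ds$ is a nonnegative measure.

The function $s\circ R-s$ depends only on the letter and the angle, so it also varies by $O(\lambda^n)$ on each arc. The nonatomic part of $ds$ is thus invariant under $R$, and it is a multiple of Haar measure.

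This multiple is positive. Otherwise $\varphi$ would vary by $O(\lambda^n)$ on each arc. The other endpoint of an arc adjacent to $\pi(p_1^\pm)$ would then give a point $T^mp_j^\pm$ with $0<|m|\le n$ and $d=O(\lambda^n)$, contradicting (D2). This proves (2).

The arcs give $O(n)$ radial segments within $O(\lambda^n)$ of which $\mathcal A$ lies. Their total length is at most the variation of $s$. So $\mathcal A$ has finite length and upper box dimension at most one. Finally, $s$ has a nonzero derivative almost everywhere on $G$, so its image has positive measure. Hence $\mathcal A$ has positive length. ∎

Proof of part (4) of Proposition 2:

The map $\pi$ is injective outside a countable set, so $X$ has a unique invariant probability measure. For a trajectory converging to $\mathcal A$, every limit of empirical measures is an invariant measure on trajectories in $\mathcal A$. By Lemma 8, these trajectories continue forward as trajectories of $X$. The limit is therefore the unique invariant measure. ∎

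Proof of Proposition 3:

Multiplying the matrices (2) by $e^t$ multiplies the vector consisting of $\sqrt b$ and the two traces by $e^t$. Fubini's theorem along rays thus gives Propositions 1 and 2 for almost every $(b,c_0,c)$ and almost every $\xi$.

Under the stated inequalities, both matrices have spectral radius below one. The map differs from its outer branch by a bounded function, so all trajectories eventually stay in a fixed disk. The origin attracts a neighborhood of itself. Every trajectory that does not converge to the origin therefore eventually stays in one fixed annulus, where Propositions 1 and 2 apply. ∎
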